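\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\sm}{\setminus}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\dG}{\operatorname{d_G}}
\newcommand{\dHaus}{\operatorname{D_H}}
\DeclareMathOperator{\Cpct}{Cap}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

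\begin{document}

\title{The Volume of the Connectedness Locus in High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the set of monic centered polynomials of degree $d$ with connected Julia
set we determine the asymptotic behavior of the volume as $d\to\infty$. The
Lebesgue volume is $((\kappa+o(1))/d)^d$ for a constant $0<\kappa<\infty$, and
the principal hyperbolic component alone obeys the same law with the same
constant. When volume is measured in critical value coordinates, both sets have
volume $(\pi e+o(1))^d$, and the filled Julia set of a typical member is close
to the unit disk.
\end{abstract}

\section{Introduction and main results}
\label{sec:1}

The subject of this paper is the size of the connectedness locus, the degree
$d$ analogue of the Mandelbrot set. We find how its volume behaves as
$d\to\infty$, we show that on the exponential scale a single hyperbolic
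component accounts for all of it, and we describe how the volume is shared
among the possible shapes of the filled Julia set.

Our general references are \cite{MilnorBook} for polynomial dynamics,
\cite{PomBook} and \cite{Ransford} for univalent functions and potential
theory, and \cite{AIM} for quasiconformal maps.

For $d\geq2$, let $\PP_d\cong\C^{d-1}$ be the space of monic centered
polynomials
$$
f(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_0,
$$
and let $K_f$ denote the filled Julia set of $f$.
\begin{defn}
The connectedness locus $\CC_d$ consists of the $f\in\PP_d$ for which $K_f$ is
connected. The subset $\HH_d\subset\CC_d$ consists of the $f$ with an
attracting fixed point whose immediate basin contains all finite critical
points.
\end{defn}
The set $\CC_d$ is compact \cite{BH}. The set $\HH_d$ is the \emph{principal
hyperbolic component}, that is, the hyperbolic component containing $z^d$ (see
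\cite{MilnorHyp}). For $d=2$ it is the interior of the main cardioid.

There are two natural ways of measuring volume in $\PP_d$, and for $d=2$ both
reduce to area. The first is Lebesgue measure $\la$ in the coefficients. The
second uses the critical values $v_i=f(c_i)$, where $c_1,\dots,c_{d-1}$ are the
critical points. Where the $c_i$ are distinct we have
$\partial v_i/\partial a_k=c_i^k$, so the $v_i$ are local coordinates. Lebesgue
measure in these coordinates is the \emph{critical value measure}
\begin{equation}\label{nu}
\nu=D\,\la,\qquad
D(f)=\prod_{i<j}|c_i-c_j|^2=\prod_{i=1}^{d-1}\frac{|f''(c_i)|}{d}.
\end{equation}
We write $|E|$ for the Lebesgue measure of a subset $E$ of $\C$ or $\C^k$. The
next theorem is due to Lyashko and Looijenga \cite{Looijenga}; an exposition is
given in \cite[Section 5.1]{LZ}.
\begin{thm}\label{thm:LL}
The map taking $f\in\PP_d$ to its unordered list of critical values is proper,
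and each list of $d-1$ distinct values is taken exactly $d^{d-2}$ times. Thus,
for every symmetric Borel set $V\subset\C^{d-1}$,
\begin{equation}\label{LL}
\nu\bigl(\{f\in\PP_d\,|\,(v_1,\dots,v_{d-1})\in V\}\bigr)
=\frac{d^{d-2}}{(d-1)!}\,|V|.
\end{equation}
\end{thm}

The area of $\CC_2$ has been much studied (see, e.g., \cite{ES}), but its exact
value is not known. For large $d$, crude estimates of the coefficients only
place $\la(\CC_d)$ between $d^{-2d}e^{-O(d)}$ and $e^{O(d^2)}$, and we have
found nothing sharper in the literature. This leaves three questions: How large
is $\CC_d$, how does $\HH_d$ compare with it, and what does $K_f$ look like for
a typical $f\in\CC_d$? Our main result is the following.

\begin{thm}\label{thm:main}
The volumes of $\HH_d$ and $\CC_d$ behave as follows.
\begin{enumerate}
\item[(i)] There is a constant $0<\kappa<\infty$ such that
\begin{equation}
\lim_{d\to\infty}d\,\la(\HH_d)^{1/d}=\lim_{d\to\infty}d\,\la(\CC_d)^{1/d}=\kappa.
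\end{equation}
\item[(ii)] For the critical value measure,
\begin{equation}
\lim_{d\to\infty}\nu(\HH_d)^{1/d}=\lim_{d\to\infty}\nu(\CC_d)^{1/d}=\pi e.
\end{equation}
Furthermore, with $\dHaus$ the Hausdorff distance and $\D$ the unit disk, each
$\eps>0$ admits a $c>0$ such that for all large $d$,
\begin{equation}\label{round}
\nu\bigl(\{f\in\CC_d\,|\,\dHaus(K_f,\overline\D)>\eps\}\bigr)\leq e^{-cd}\,\nu(\CC_d).
\end{equation}
\end{enumerate}
\end{thm}
By (i), the Euclidean balls with the same volumes as $\HH_d$ and $\CC_d$ have
radii tending to the common limit $\sqrt{\kappa/(\pi e)}$. The diameters of the
two sets, by contrast, grow exponentially (Corollary \ref{cor:diam}).

Theorem \ref{thm:main} is deduced from a statement about individual shapes,
which requires some notation. By a \emph{full continuum} we mean a compact
connected set $K\subset\C$ with more than one point and with connected
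complement. We denote by $g_K$ the Green's function of $\C\sm K$ with pole at
infinity, extended by zero, and by
$$
\Psi_K:\{|w|>\Cpct(K)\}\to\C\sm K,\qquad \Psi_K(w)=w+O(1),
$$
the exterior conformal map. For $r>\Cpct(K)$, the set
$$
K(r):=\C\sm\Psi_K(\{|w|>r\})
$$
is a closed Jordan region of capacity $r$, whose exterior map is a restriction
of $\Psi_K$. The space of \emph{shapes} $\Sh$ consists of the full continua
with $\Cpct(K)=1$ and $\Psi_K(w)=w+O(1/w)$, equipped with the metric
$\dG(K,L)=\|g_K-g_L\|_\infty$. By B\"ottcher's theorem, $K_f\in\Sh$ for all
$f\in\CC_d$.

To treat both measures at once, we put $\mu_0=\nu$ and $\mu_1=d^d\la$ on
$\PP_d$. Let $\PP_d(K)$ be the set of $f\in\PP_d$ with all critical values in
$K$, and define for $\beta\in\{0,1\}$
\begin{equation}\label{F}
F_\beta(K):=\inf_{r>\Cpct(K)}\ \limsup_{d\to\infty}\frac1d\log\mu_\beta\bigl(\PP_d(K(r))\bigr).
\end{equation}
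No iteration is involved in this definition.

\begin{thm}\label{thm:shape}
Let $\beta\in\{0,1\}$. Then $F_\beta:\Sh\to[-\infty,\infty)$ is upper
semicontinuous, $F_\beta(\overline\D)$ is finite, and we have the following
bounds.
\begin{enumerate}
\item[(i)] For every closed set $Z\subset\Sh$,
\begin{equation}
\limsup_{d\to\infty}\frac1d\log\mu_\beta\bigl(\{f\in\CC_d\,|\,K_f\in Z\}\bigr)\leq\sup_ZF_\beta.
\end{equation}
\item[(ii)] For every open set $U\subset\Sh$,
\begin{equation}
\liminf_{d\to\infty}\frac1d\log\mu_\beta\bigl(\{f\in\HH_d\,|\,K_f\in U\}\bigr)\geq\sup_UF_\beta.
\end{equation}
\end{enumerate}
\end{thm}

The substance lies in part (ii). In Section \ref{sec:3} we glue many
polynomials of lower degree into one and compute exactly the logarithmic
average of the Jacobian of this operation. In Section \ref{sec:4} we arrange
that the glued polynomials lie in $\HH_d$, and prove Theorems \ref{thm:shape}
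and \ref{thm:main}(i). Theorem \ref{thm:main}(ii) is proved in Section
\ref{sec:5}, where we also discuss earlier work on shapes of Julia sets.

\section{Lemniscates, shapes and an a priori bound}
\label{sec:2}

We start with two standard facts about polynomial preimages. Let $K$ be a full
continuum of capacity $\ga$ and let $q\in\PP_n(K)$. Over the punctured disk
$\C\sm K$, the map $q$ is a connected unramified covering of degree $n$. Hence
there is a unique conformal map
$\psi_q:\{|w|^n>\ga\}\to q^{-1}(\C\sm K)$ with
\begin{equation}\label{psi}
q(\psi_q(w))=\Psi_K(w^n),\qquad\psi_q(w)=w+O(1/w).
\end{equation}
In particular, $q^{-1}(\Int K(r))$ is a Jordan domain for $r>\ga$, and
$\{|q|\leq1\}\in\Sh$ when $q\in\PP_n(\overline\D)$.

Next, for any non-constant polynomial $P$, each component of $\{|P|<t\}$ is
simply connected and contains a zero. The Riemann--Hurwitz formula therefore
gives:
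\begin{enumerate}
\item[($*$)] If $|P|<t$ on a connected set containing all zeros of $P$, then
all critical values of $P$ have modulus less than $t$.
\end{enumerate}

\begin{lemma}\label{lem:compact}
The space $(\Sh,\dG)$ is compact. Given $K\in\Sh$ and $\eps>0$, the following
holds for all $\theta<1$ close enough to $1$: every $L\in\Sh$ containing
$\theta K$ satisfies $\dG(K,L)<\eps$.
\end{lemma}
{\it Proof.}
The univalent maps $w+O(1/w)$ of $\{|w|>1\}$ form a compact family. Suppose
$\Psi_{K_n}\to\Psi_K$ in this family, and let $r>1$. By Rouch\'e's theorem,
$K_n\subset K(r)$ and $K\subset K_n(r)$ for large $n$. The maximum principle
then gives $\dG(K_n,K)\leq\log r$. Thus $\Sh$ is compact.

If the second claim failed, there would be $\theta_n\to1$ and shapes
$L_n\supset\theta_nK$ converging to some $L\neq K$. Then $g_L=0$ on $K$, so
$K\subset L$. Since the two full continua have the same capacity, they
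coincide, a contradiction.
\hfill$\square$

\begin{prop}\label{prop:apriori}
There is an absolute constant $C$ such that
\begin{equation}
\la\bigl(\PP_d(\overline\D)\bigr)\leq(C/d)^d\qquad(d\geq3).
\end{equation}
\end{prop}
{\it Proof.}
Let $f\in\PP_d(\overline\D)$, and put $h(\xi)=\psi_f(e^{\xi/d})$ for
$\operatorname{Re}\xi>0$, so that $f(h(\xi))=e^\xi$. The points
$z_k=h(1+2\pi ik)$, with $k$ taken modulo $d$, are the roots of $f-e$. Write
$y_k=z_{k+1}-z_k$.

The map $h$ is univalent on the rectangle $0<\operatorname{Re}\xi<2$,
$|\operatorname{Im}\xi-2\pi k|<3\pi$, and its derivative at $1+2\pi ik$ is
$e/f'(z_k)$. By Koebe's distortion theorem there is an absolute constant $C_1$
with
\begin{equation}\label{koebe}
C_1^{-1}\leq|y_kf'(z_k)|\leq C_1,\qquad C_1^{-1}\leq|y_k/y_{k-1}|\leq C_1.
\end{equation}
Moreover, the number
$$
\Delta:=\prod_{j<k}|z_j-z_k|^2=\prod_{k=1}^d|f'(z_k)|=d^d\prod_{i=1}^{d-1}|v_i-e|
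$$
lies between $d^d$ and $(4d)^d$. Some $|f'(z_k)|$ is therefore at most $4d$,
and \eqref{koebe} yields $|y_1|\geq\de:=C_1^{-d}/(4d)$.

Since $\sum z_k=0$, the polynomial $f$ is determined by $y_1$ and the ratios
$\rho_k=y_k/y_{k-1}$, $2\leq k\leq d-1$, through the maps
$$
(y_1,\rho_2,\dots,\rho_{d-1})\mapsto(y_1,\dots,y_{d-1})
\mapsto(z_1,\dots,z_{d-1})\mapsto f.
$$
Their real Jacobians are $\prod_{k\leq d-2}|y_k|^2$, $d^{-2}$ and $\Delta$.
By \eqref{koebe}, the product of these is at most
$$
\frac{\Delta\prod_{k=1}^d|y_k|^2}{|y_{d-1}y_d|^2}
\leq\frac{C_1^{2d+6}}{\Delta\,|y_1|^4}\leq\frac{C_1^{2d+6}}{d^d\,|y_1|^4}.
$$
Integration over $|y_1|\geq\de$ and $|\rho_k|\leq C_1$ gives the claim.
\hfill$\square$

\medskip

The map $f\mapsto s^df(z/s)$ multiplies the critical values by $s^d$ and the
coefficient $a_k$ by $s^{d-k}$. So replacing $K$ by $tK$, $t>0$, multiplies
$\la(\PP_d(K))$ by $t^{d+1-2/d}$ and $\nu(\PP_d(K))$ by $t^{2d-2}$. Hence
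\begin{equation}\label{scaling}
F_\beta(tK)=F_\beta(K)+(2-\beta)\log t.
\end{equation}
Every $K\in\Sh$ lies in $2\overline\D$, so Proposition \ref{prop:apriori} shows
that $F_1$ is bounded above on $\Sh$. The same is true of $F_0$, because
\eqref{LL} and Stirling's formula give
\begin{equation}\label{F0}
F_0(K)=1+\log|K|.
\end{equation}

\section{Gluing polynomials along level curves}
\label{sec:3}

Throughout this section $K$ is a full continuum, $\ga=\Cpct(K)$ and
$\Psi=\Psi_K$. We fix integers $m\geq2$ and $n_1,\dots,n_m\geq2$ with sum $d$.

\begin{defn}
A \emph{base} is a polynomial $B(z)=\prod_{j=1}^m(z-x_j)^{n_j}$ in $\PP_d$
such that the $x_j$ are distinct and the remaining critical points
$b_1,\dots,b_{m-1}$ have distinct values $\zeta_i=B(b_i)$. The base is
\emph{admissible} if $|\zeta_i|>\ga$ for all $i$.
\end{defn}

The bases form a complex manifold of dimension $m-1$ with local coordinates
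$\zeta_1,\dots,\zeta_{m-1}$. Indeed, a tangent vector satisfies
$\sum n_j\dot x_j=0$, so the numerator of $\sum n_j\dot x_j/(z-x_j)$ has degree
at most $m-2$. If all $\dot\zeta_i=0$, this numerator vanishes at the $m-1$
points $b_i$, and so all $\dot x_j=0$. We let $\si$ be Lebesgue measure in
these coordinates. The base
$$
B_s(z):=s^dB(z/s)
$$
has the values $s^d\zeta_i$ in place of $\zeta_i$. Thus $\si$ is invariant
under the \emph{rotations} $B\mapsto B_s$, $|s|=1$.

Let $B$ be admissible and pick $\ga<\ga'<\min|\zeta_i|$. The set $\{|B|<\ga'\}$
has $m$ components $D_j\ni x_j$, and on $D_j$ we can write $B=p_j^{n_j}$, where
$p_j$ maps $D_j$ conformally onto $\{|w|^{n_j}<\ga'\}$. A \emph{marking} of $B$
is a numbering of its zeros, with $x_j$ of multiplicity $n_j$, together with a
choice of the roots $p_j$.

Given a marked admissible base and polynomials $q_j\in\PP_{n_j}(K)$, we attach
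the Jordan domains $U_j=q_j^{-1}(\Int K(\ga'))$ to the domain $G=\{|B|>\ga\}$
by identifying
$$
z\in D_j\cap G\qquad\textrm{with}\qquad\psi_{q_j}(p_j(z))\in U_j.
$$
This fills each of the $m$ holes of $G$ with a disk. After adding $\infty$ we
obtain a Riemann surface homeomorphic to the sphere. Its uniformization
consists of conformal embeddings $\chi:G\to\C$ and $\chi_j:U_j\to\C$, which we
make unique by requiring $\chi(z)=z+O(1/z)$. By \eqref{psi}, the formulas
\begin{equation}\label{glue}
f\circ\chi=\Psi\circ B,\qquad f\circ\chi_j=q_j
\end{equation}
are consistent and define an entire function $f$. The first formula shows that
$f\in\PP_d$. We write $f=\Gamma(B;q_1,\dots,q_m)$; it does not depend on
$\ga'$. The critical values of $f$ are those of the $q_j$ together with the
points $\Psi(\zeta_i)$.

\begin{lemma}\label{lem:glue}
The polynomial $f$ depends continuously on the marked base and on the $q_j$. It
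determines $B$ and, once a marking of $B$ is fixed, also the $q_j$.
\end{lemma}
{\it Proof.}
Along a convergent sequence of data, the maps $\chi$ form a normal family,
being univalent and normalized at $\infty$. So do the $\chi_j$, by the relation
$\chi_j\circ\psi_{q_j}\circ p_j=\chi$ and the maximum principle. Any limit
defines a meromorphic function on the limit surface whose only pole is a simple
one at $\infty$. It is therefore the normalized uniformization, and continuity
follows from \eqref{glue}.

Suppose that a second set of data, indicated by a tilde, gives the same $f$.
Since $\chi(G)=f^{-1}(\C\sm K)$, the map $u=\tilde\chi^{-1}\circ\chi$ takes $G$
conformally onto $\tilde G$, and $\tilde B\circ u=B$. It sends each annulus
$D_j\cap G$ to an annulus $\tilde D_k\cap\tilde G$ with $n_k=n_j$, and in the
coordinates $p_j,\tilde p_k$ it is multiplication by a root of unity. Hence $u$
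extends to an automorphism of $\C$, which is the identity by the normalization.
So $\tilde B=B$ and $\tilde\chi=\chi$.

If the markings agree, then $\chi_j(U_j)$ and $\tilde\chi_j(\tilde U_j)$ are
the same component of $f^{-1}(\Int K(\ga'))$. The maps
$\tilde\chi_j^{-1}\circ\chi_j$ and $\psi_{\tilde q_j}\circ\psi_{q_j}^{-1}$
agree on their common domain and together form an automorphism $z+O(1/z)$ of
$\C$. This is again the identity, so $\tilde q_j=q_j$.
\hfill$\square$

\medskip

In critical value coordinates the map $\Gamma$ is very simple. To follow its
effect on $\la$ we must control the density in \eqref{nu}. For $q\in\PP_n$ put
\begin{equation}\label{W}
N(q):=\prod_{q'(c)=0}|q''(c)|,\qquad W(q):=\frac{n^{2n-1}}{N(q)},
\qquad\textrm{so that}\quad\mu_\beta=W^\beta\nu.
\end{equation}
For a marked admissible base $B$ and $|t|\geq1$, we set
$s=t^{n_1\cdots n_m}$. Then $\tau_j=s^{d/n_j}$ is an integral power of $t$, and
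we mark $B_s$ by the roots $\tau_jp_j(z/s)$.

\begin{prop}\label{prop:mean}
Suppose that the $d-m$ critical values of $q_1,\dots,q_m$ are all distinct, and
let $f_t=\Gamma(B_s;q_1,\dots,q_m)$. Then
\begin{equation}\label{mean}
\exp\int_{|t|=1}\log N(f_t)\,\frac{|dt|}{2\pi}
=\prod_{i=1}^{m-1}|B''(b_i)|\ \prod_{j=1}^m|p_j'(x_j)|^{2(n_j-1)}N(q_j).
\end{equation}
\end{prop}
\begin{rem}
We have no useful bound for the individual $N(f_t)$, and \eqref{mean} is what
replaces one. Assembling polynomials from pieces bounded by level curves is a
familiar device; see, e.g., DeMarco and Pilgrim \cite{DP}. The family $f_t$ is
a non-dynamical relative of the wringing deformation of Branner and Hubbard
\cite{BH}. Potential theory along a deformation that moves escaping critical
values was used by Binder, Makarov and Smirnov \cite{BMS} to study harmonic
measure.
\end{rem}
{\it Proof of Proposition \ref{prop:mean}.}
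On a neighborhood of $\{|t|\geq1\}$, the polynomial $f_t$ is continuous in $t$,
and its critical values are distinct and holomorphic in $t$. Hence $f_t$ is
holomorphic in $t$ and $\log N(f_t)$ is harmonic. We determine its behavior as
$t\to\infty$. In the construction of $f_t$ we use the level $|s|^d\ga'$, and we
denote the embeddings by $\chi_t$ and $\chi_{j,t}$.

The map $X_t(z)=\chi_t(sz)/s=z+O(1/z)$ is univalent on $\{|B|>\ga|s|^{-d}\}$.
Any limit as $t\to\infty$ is univalent on $\C\sm\{x_1,\dots,x_m\}$, hence a
M\"obius map, hence the identity. For $X_{j,t}(w)=\chi_{j,t}(\tau_jw)/s$, the
gluing relation reads
$$
X_{j,t}\bigl(\psi_{q_j}(\tau_jp_j(z))/\tau_j\bigr)=X_t(z).
$$
Since $\psi_{q_j}(\tau_jw)/\tau_j\to w$, we get $X_{j,t}\to p_j^{-1}$ locally
uniformly on $\{0<|w|^{n_j}<\ga'\}$. By the maximum principle the convergence
also holds near $w=0$. Consequently,
$$
\chi_t'(sb_i)\to1\qquad\textrm{and}\qquad
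\chi_{j,t}'(c)\sim\frac{s}{\tau_j\,p_j'(x_j)}
$$
for each critical point $c$ of $q_j$. Differentiating \eqref{glue} twice gives
\begin{align*}
f_t''(\chi_t(sb_i))\,\chi_t'(sb_i)^2&=\Psi'(s^d\zeta_i)\,s^{d-2}B''(b_i),\\
f_t''(\chi_{j,t}(c))\,\chi_{j,t}'(c)^2&=q_j''(c),
\end{align*}
and $\Psi'(\infty)=1$. So for a suitable real $a$, the quantity $|t|^{-a}N(f_t)$
tends to the right hand side of \eqref{mean}. Its logarithm is therefore
harmonic at $\infty$ as well, and \eqref{mean} is the mean value property.
\hfill$\square$

\medskip

For a set $\BB$ of admissible bases, let $\GG(\BB)$ denote the set of all
polynomials $\Gamma(B;q_1,\dots,q_m)$ with $B\in\BB$ and $q_j\in\PP_{n_j}(K)$.

\begin{prop}\label{prop:product}
Let $\BB$ be a rotation invariant Borel set of bases with
$\ga<|\zeta_i|<\ga+1$ for all $i$. Then for $\beta\in\{0,1\}$,
\begin{equation}\label{product}
\mu_\beta(\GG(\BB))\geq(Cd)^{-5m}\,\si(\BB)\prod_{j=1}^m\mu_\beta\bigl(\PP_{n_j}(K)\bigr),
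\end{equation}
where $C\geq1$ depends only on an upper bound for $\ga+1/\ga$.
\end{prop}
{\it Proof.}
We first estimate the right hand side of \eqref{mean}. Comparing residues in
$$
\frac{B'(z)}{B(z)}=\sum_j\frac{n_j}{z-x_j}=d\,\frac{\prod_i(z-b_i)}{\prod_j(z-x_j)}
$$
gives $\prod_i(x_j-b_i)=(n_j/d)\prod_{k\neq j}(x_j-x_k)$. Also,
$|p_j'(x_j)|^{n_j}=\prod_{k\neq j}|x_j-x_k|^{n_k}$. It follows that
\begin{equation}\label{resultant}
\prod_i|\zeta_i|=\prod_j\prod_i|x_j-b_i|^{n_j}
=\prod_j\Bigl(\frac{n_j}d\Bigr)^{n_j}|p_j'(x_j)|^{n_j}.
\end{equation}
The set $\Lambda=\{|B|\leq\ga+1\}$ is a continuum of capacity between $1$ and
$\ga+1$, so its diameter is at most $4(\ga+1)$. As $p_j^{-1}$ maps
$\{|w|^{n_j}<\ga\}$ into $\Lambda$, Cauchy's estimate bounds $1/|p_j'(x_j)|$ by
a constant. Pommerenke's inequality \cite{Pom} states that
$\|P'\|_\Lambda\leq ed^2\|P\|_\Lambda/(2\Cpct(\Lambda))$ for any continuum
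$\Lambda$ and any polynomial $P$ of degree at most $d$. Applied twice, it gives
$|B''(b_i)|\leq2(\ga+1)d^4$. Together with \eqref{resultant}, these bounds show
that the right hand side of \eqref{mean} is at most
$$
(Cd^4)^m\,d^{2d}\prod_jn_j^{-2n_j}N(q_j).
$$
In view of \eqref{W}, this means that
\begin{equation}\label{meanW}
\exp\int_{|t|=1}\log W(f_t)\,\frac{|dt|}{2\pi}\geq(Cd)^{-5m}\prod_jW(q_j).
\end{equation}

Now put
$$
I(B)=\prod_i|\Psi'(\zeta_i)|^2\int W\bigl(\Gamma(B;q_1,\dots,q_m)\bigr)^\beta\,
d\nu(q_1)\cdots d\nu(q_m),
$$
the integral being over $\prod_j\PP_{n_j}(K)$. A change of marking amounts to
permuting $q_j$'s of equal degree and replacing $q_j(z)$ by $q_j(\eta z)$ with
$\eta^{n_j}=1$. These operations preserve $\nu$, so $I(B)$ does not depend on
the marking.

Divide $\BB$ into countably many Borel pieces, each carrying a continuous
marking, and discard the null set of $(q_1,\dots,q_m)$ with a repeated critical
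value. By Lemma \ref{lem:glue}, the map $\Gamma$ is then injective and, on each
piece, given in local coordinates by $(\zeta,v)\mapsto(\Psi(\zeta),v)$. Using
the rotation invariance, we obtain
$$
\mu_\beta(\GG(\BB))\geq\int_\BB I(B)\,d\si(B)
=\int_\BB\int_{|t|=1}I(B_s)\,\frac{|dt|}{2\pi}\,d\si(B).
$$
The function $\log|\Psi'(s^d\zeta_i)|$ is harmonic for $|t|\geq1$ and vanishes
at $\infty$, so its mean over $|t|=1$ is zero. We apply Jensen's inequality in
$t$, for fixed $B$ and $q_j$, and \eqref{product} follows from \eqref{meanW}.
\hfill$\square$

\medskip

The case $m=2$ shows that the $\limsup$ in \eqref{F} may be replaced by a
$\liminf$.

\begin{cor}\label{cor:liminf}
For every $r>\Cpct(K)$, the number
$$
\liminf_{d\to\infty}\frac1d\log\mu_\beta\bigl(\PP_d(K(r))\bigr)
$$
is greater than $-\infty$ and at least $F_\beta(K)$.
\end{cor}
{\it Proof.}
We may suppose $r<\ga+1$. For $d\geq2$ let $r_d=r-(r-\ga)/d$ and
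$u_d=\log\mu_\beta(\PP_d(K(r_d)))$, a finite number. Given $n,n'\geq2$ with sum
$d$, apply Proposition \ref{prop:product} to the continuum $K(r_{d-1})$ and the
set $\BB$ of all bases $(z-n'x)^n(z+nx)^{n'}$ with $r_{d-1}<|\zeta_1|<r_d$.
Here $\zeta_1$ is a non-zero constant times $x^d$, so
$\si(\BB)\geq\pi(r_d^2-r_{d-1}^2)$. Since $\GG(\BB)\subset\PP_d(K(r_d))$, we get
\begin{equation}\label{super}
u_{n+n'}\geq u_n+u_{n'}-C\log(n+n'),
\end{equation}
with $C$ independent of $n$ and $n'$.

We conclude in the manner of de Bruijn and Erd\H{o}s \cite{dBE}. By induction,
$$
u_{2^kn}\geq2^k\Bigl(u_n-C\sum_{i=1}^k2^{-i}\log(2^in)\Bigr)\geq2^k\bigl(u_n-C\log(4n)\bigr).
$$
Fix $n$, write a large $d$ as $ln+n'$ with $2\leq n'\leq n+1$, and expand $l$
in base $2$. Then \eqref{super} gives
$u_d\geq l(u_n-C\log(4n))-O(\log^2d)$. Hence
$$
\liminf_{d\to\infty}\frac{u_d}d\geq\frac{u_n-C\log(4n)}n
$$
for every $n$, so $u_d/d$ has a limit greater than $-\infty$. As
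$K(r_2)\subset K(r_d)\subset K(r)$ and $r_2>\ga$, the corollary follows.
\hfill$\square$

\section{Relating $\HH_d$ and $\CC_d$ to the sets $\PP_d(K)$}
\label{sec:4}

Our aim is now Theorem \ref{thm:shape}. We first construct many bases that are
almost constant on a prescribed region and whose gluing sites have very small
area. We then show that any polynomial glued on such a base has, after a
rotation, a trapping region containing all its critical values.

Fix $K\in\Sh$ and $0<\theta<1$. Put $M=\theta K$, choose
$$
\theta<r_0<r_1<r_2<r_3<r_4<1,
$$
and let $A=\{\zeta\,|\,r_1<|\zeta|<r_2\}$. Constants may depend on these data,
but not on $d$.

Let $\Phi=\Psi_M^{-1}$, and let $T\in\PP_l$ be the polynomial part of $\Phi^l$
(a Faber polynomial). Cauchy's formula on $\partial M(r_3)$ gives
$T=\Phi^l+O(r_3^l)$ on $\partial M(r_4)$. For large $l$, therefore, all zeros
of $T$ lie in $M(r_4)$ and $|T|<2r_4^l<1/2$ on $M(r_4)$. We fix such an
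$l\geq2$. By ($*$), the critical values of $T$ have modulus less than $1/2$.
Thus the sets
$$
L_t:=\{|T|\leq t\},\qquad t\geq1/2,
$$
are closed Jordan regions, $M(r_4)\subset\Int L_{1/2}$, and $L_1\in\Sh$. For
large $d$ we put
$$
k=\lfloor d^{9/10}\rfloor,\qquad m=kl,\qquad n=\lfloor d/m\rfloor,
$$
and choose $n_1,\dots,n_m\in\{n,n+1\}$ with sum $d$. Note that $n$ is of order
$d^{1/10}$ and that $m\log d=o(d)$.

\begin{lemma}\label{lem:bases}
Let $\BB_d$ be the set of bases $B$ such that
\begin{enumerate}
\item[(a)] $\zeta_i\in A$ for all $i$,
\item[(b)] $B(\om M(r_4))\subset A$ for some $\om$ with $|\om|=1$,
\item[(c)] the set $\{|B|\leq r_1\}$ has area less than $n^{-3}$.
\end{enumerate}
Then $\BB_d$ is open and rotation invariant, and $\si(\BB_d)\geq d^{-O(m)}$ for
large $d$.
\end{lemma}
{\it Proof.}
Only the estimate needs an argument. If $m$ divided $d$, we could use the
$n$th powers of polynomials close to $T^k$ plus a constant. In general we
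correct the multiplicities by a quasiconformal map.

Let $\RR\subset\PP_m$ consist of the polynomials
$$
R=T^k+\sum h_{ij}z^iT^j,\qquad|h_{ij}|\leq d^{-3},
$$
where the sum is over $0\leq i<l$ and $j\geq0$ with $i+jl\leq m-2$. For large
$d$ we have $|R-T^k|\leq\max(1,|T|^k)/(2d)$ on $\C$. So the connected set
$L_{d^{-1/k}}\supset L_{1/2}$ contains all zeros of $R$, and
\begin{equation}\label{sandwich}
L_{d^{-1/k}}\subset\{|R|<2/d\},\qquad\{|R|\leq2\}\subset L_{4^{1/k}}.
\end{equation}
By ($*$), the critical values $v_1,\dots,v_{m-1}$ of $R$ satisfy $|v_i|<2/d$.

The $h_{ij}$ are coordinates on $\PP_m$ in which $\la$ is Lebesgue measure. The
density $D(R)$ is the modulus of the discriminant of $R'/m$. This discriminant
is a polynomial of degree $m-2$ in $h_{10}$, with leading coefficient of
modulus $(m-1)^{m-1}/m^{m-2}\geq1$. The mean of $D$ over a circle
$|h_{10}|=\rho$ is thus at least $\rho^{m-2}$, and so
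$\nu(\RR)\geq d^{-O(m)}$. Let $V\subset\C^{m-1}$ be the set of vectors with
distinct entries that list the critical values of some $R\in\RR$. By
\eqref{LL},
\begin{equation}\label{V}
|V|\geq d^{-O(m)}.
\end{equation}

Take $R\in\RR$ with distinct critical values, and let $P=R+\alpha$, where
$\alpha>0$ and $\alpha^n=(r_1+r_2)/2$. Since $n\to\infty$ and $n/d\to0$, for
large $d$ the map $v\mapsto(\alpha+v)^n$ sends $\{|v|\leq2/d\}$ injectively
into $A$, with derivative of modulus at least $1$. The critical values of $P$
lie in the open right half-plane. Hence $\{\operatorname{Re}P\leq0\}$ has $m$
components $H_1,\dots,H_m$, each mapped homeomorphically onto the closed left
half-plane. Define $Q=P^n$ outside these components, and
$$
Q=P^n\exp\bigl(2i(n_j-n)(\arg P-\pi/2)\bigr)\quad\textrm{on }H_j,
$$
where $\pi/2\leq\arg P\leq3\pi/2$. Then $|Q|=|P|^n$, and $Q$ is a proper
quasiregular map with dilatation at most $1+2/n$ and local degree $n_j$ at the
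zero of $P$ in $H_j$. By the measurable Riemann mapping theorem,
$Q=B\circ\phi$, where $\phi$ is a $(1+2/n)$-quasiconformal homeomorphism of
$\C$ and $B\in\PP_d$. This $B$ is a base with $\zeta_i=(\alpha+v_i)^n$, so (a)
holds.

We claim that $\phi$ is close to a rotation. All limits below are as
$d\to\infty$ and are uniform in $R$. Write $\phi=a\phi_0+b$ with $\phi_0$
fixing $0$ and $1$. As the dilatation tends to $1$, both $\phi_0$ and
$\phi_0^{-1}$ tend to the identity locally uniformly. Consider
$E=\phi_0(\{|P|\leq1\})$. By \eqref{sandwich}, for any $\eps>0$ we eventually
have $L_{1-\eps}\subset E\subset L_{1+\eps}$. On the other hand,
$aE+b=\{|B|\leq1\}$ belongs to $\Sh$ by (a). Carath\'eodory's kernel theorem
gives $\Cpct(E)\to1$ and $\Psi_E\to\Psi_{L_1}$. Since $L_1\in\Sh$, we conclude
that $|a|\to1$ and $b\to0$.

With $\om=a/|a|$, it follows that $\phi^{-1}(\om M(r_4))\subset L_{1/2}$ for
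large $d$. On $L_{1/2}$ we have $|R|<2/d$ and $Q=P^n\in A$. This proves (b).

Next, $\{|B|\leq r_1\}=\phi(S)$, where
$S=\{|P|^n\leq r_1\}\subset\{2/d\leq|R|\leq2\}$. By \eqref{sandwich}, $S$ lies
in $L_{4^{1/k}}\sm L_{d^{-1/k}}$, and so $|S|=O(k^{-1}\log d)$. Astala's area
distortion theorem (\cite{Astala}, \cite[Section 13.1]{AIM}) says that
$$
\frac{|\phi(S)|}{|\phi(\Omega)|}\leq C\Bigl(\frac{|S|}{|\Omega|}\Bigr)^{1/2}
$$
for every $2$-quasiconformal map $\phi$ of $\C$ and every Borel subset $S$ of a
disk $\Omega$. Taking a fixed disk $\Omega\supset L_2$, we get
$|\phi(S)|=O(d^{-9/20}\log d)=o(n^{-3})$. This proves (c).

Thus every $v\in V$ gives a base in $\BB_d$ with $\zeta_i=(\alpha+v_i)^n$.
Hence $\si(\BB_d)\geq|V|/(m-1)!$, and \eqref{V} finishes the proof.
\hfill$\square$

\medskip

We now carry out the gluing of Section \ref{sec:3} with respect to the
continuum $M(r_0)$. By (a), the bases in $\BB_d$ are admissible.

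\begin{lemma}\label{lem:trap}
Let $d$ be large. For every $f\in\GG(\BB_d)$ there is a $d$th root of unity
$\eta$ such that $\tilde f(z)=f(\eta z)$ belongs to $\HH_d$ and
$M\subset K_{\tilde f}$.
\end{lemma}
{\it Proof.}
Let $B$ be the base of $f$, let $\om$ be as in (b), and let $\chi$ be the
embedding of $\{|B|>r_0\}$. We show that $\chi$ is close to the identity on
$\om M(r_3)$, whatever the $q_j$ are.

Let $z\in\om M(r_3)$. By (b), the distance from $z$ to $\{|B|\leq r_1\}$ is at
least $\de:=\operatorname{dist}(M(r_3),\C\sm M(r_4))$. For $r_0<t<r_1$, the set
$\{|B|=t\}$ consists of $m$ Jordan curves $S_j(t)$. Cauchy's formula for their
common exterior gives
$$
\chi(z)-z=\frac1{2\pi i}\sum_j\int_{S_j(t)}\frac{\chi(\xi)}{z-\xi}\,d\xi.
$$
A constant may be subtracted from $\chi$ in each integral. With $\ell$ denoting
length, we obtain
\begin{equation}\label{cauchy}
|\chi(z)-z|\leq\frac1{2\pi\de}\sum_j\ell(S_j(t))\,\ell\bigl(\chi(S_j(t))\bigr).
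\end{equation}
Let $A_j$ be the annulus swept out by the curves $S_j(t)$. In the coordinate
$\log B$ it is a flat cylinder of circumference $2\pi n_j$. The Cauchy--Schwarz
inequality therefore shows, for any univalent $h$ on $A_j$, that
$$
\int_{r_0}^{r_1}\ell\bigl(h(S_j(t))\bigr)^2\,\frac{dt}t\leq2\pi n_j\,|h(A_j)|.
$$
By (c), $\sum|A_j|<n^{-3}$. The sets $\chi(A_j)$ are disjoint subsets of
$f^{-1}(M(r_1))$, a continuum of capacity $r_1^{1/d}<1$, so
$\sum|\chi(A_j)|\leq\pi$ by the area theorem. Integrating \eqref{cauchy}
against $dt/t$ and using Cauchy--Schwarz again, we find
$$
|\chi(z)-z|\,\log\frac{r_1}{r_0}\leq\frac{n+1}\de\sqrt{\pi n^{-3}},
$$
which tends to zero.

Choose $\eta$ with $\eta^d=1$ and $|\eta-\om|\leq\pi/d$. The map
$z\mapsto\eta^{-1}\chi(\om z)$ is uniformly close to the identity on $M(r_3)$,
so for large $d$ the image of $M(r_3)$ contains $M(r_2)$, by Rouch\'e's
theorem. Let $Y=\Int M(r_2)$. From \eqref{glue} and (b) we get
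$$
\tilde f(\overline Y)\subset\Psi_M(A)\subset Y.
$$
By the Schwarz lemma, $Y$ lies in the immediate basin of an attracting fixed
point of $\tilde f$; in particular $M\subset K_{\tilde f}$. The critical values
of $\tilde f$ belong to $M(r_0)\cup\Psi_M(A)\subset Y$. So $\tilde f^{-1}(Y)$
is connected and contains both $Y$ and all critical points. Hence
$\tilde f\in\HH_d$.
\hfill$\square$

\bigskip

{\it Proof of Theorem \ref{thm:shape}(i).}
We begin with the properties of $F_\beta$. It was shown in Section \ref{sec:2}
that $F_\beta$ is bounded above on $\Sh$. Corollary \ref{cor:liminf}, applied
to $\frac12\overline\D$ with $r=1$, gives $F_\beta(\overline\D)>-\infty$. If
$\dG(K,L)<\frac12\log r$, then $L(\sqrt r)\subset K(r)$, and upper
semicontinuity follows from \eqref{F}.

Let $c>\sup_ZF_\beta$. For each $K\in Z$ choose $r>1$ such that
$\mu_\beta(\PP_d(K(r)))\leq e^{cd}$ for large $d$. If $f\in\CC_d$ and
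$\dG(K_f,K)<\log r$, then $K_f\subset K(r)$. As $K_f$ contains the critical
values of $f$, we have $f\in\PP_d(K(r))$. By Lemma \ref{lem:compact}, finitely
many of these balls cover $Z$, and the bound follows.
\hfill$\square$

\bigskip

{\it Proof of Theorem \ref{thm:shape}(ii).}
Let $K\in U$. By Lemma \ref{lem:compact}, for $\theta$ close to $1$ every shape
containing $M=\theta K$ lies in $U$. The $d$ maps $f\mapsto f(\eta z)$ preserve
$\mu_\beta$. So Lemma \ref{lem:trap}, Proposition \ref{prop:product} and Lemma
\ref{lem:bases} give, for large $d$,
\begin{align}
\mu_\beta\bigl(\{f\in\HH_d\,|\,K_f\in U\}\bigr)
&\geq\frac1d\,\mu_\beta(\GG(\BB_d))\nonumber\\
&\geq d^{-O(m)}\prod_{j=1}^m\mu_\beta\bigl(\PP_{n_j}(M(r_0))\bigr).\label{lower}
\end{align}
Recall that $m\log d=o(d)$, that $\sum n_j=d$ and that $n_j\geq n\to\infty$. By
Corollary \ref{cor:liminf} and \eqref{scaling}, the $\liminf$ in question is at
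least
$$
F_\beta(M)=F_\beta(K)+(2-\beta)\log\theta.
$$
It remains to let $\theta\to1$ and to take the supremum over $K\in U$.
\hfill$\square$

\bigskip

{\it Proof of Theorem \ref{thm:main}(i).}
Apply Theorem \ref{thm:shape} with $\beta=1$ and $Z=U=\Sh$. The constant is
given by
\begin{equation}\label{kappa}
\log\kappa=\max_{K\in\Sh}F_1(K),
\end{equation}
which is a real number.
\hfill$\square$

\section{Typical and extreme polynomials in the connectedness locus}
\label{sec:5}

For the critical value measure the function $F_0$ is explicit, and this
identifies the typical shape.

\medskip

{\it Proof of Theorem \ref{thm:main}(ii).}
By the area theorem, $|K|\leq\pi$ for $K\in\Sh$, with equality only for
$K=\overline\D$. So by \eqref{F0}, the maximum of $F_0$ is $\log(\pi e)$ and is
attained only at $\overline\D$. The two limits follow from Theorem
\ref{thm:shape}.

To prove \eqref{round}, let $0<\eps<1$. Choose finitely many disks
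$\Omega_i\subset\D$ of radius $\eps/4$ such that every disk of radius $\eps$
centered in $\overline\D$ contains one of them. Choose $\de>0$ with
$e^{2\de}-\eps^2/16<1$; then also $e^\de<1+\eps$.

On the compact set $\{K\in\Sh\,|\,\dG(K,\overline\D)\geq\de\}$, the upper
semicontinuous function $F_0$ has supremum less than $\log(\pi e)$. By Theorem
\ref{thm:shape}(i), the corresponding polynomials form an exponentially small
part of $\CC_d$. For all other $f\in\CC_d$ we have
$K_f\subset e^\de\overline\D$. If such an $f$ satisfies
$\dHaus(K_f,\overline\D)>\eps$, then $K_f$ misses some $\Omega_i$. All critical
values of $f$ then lie in $e^\de\overline\D\sm\Omega_i$, which has area less
than $\pi$. By \eqref{LL}, these polynomials too form an exponentially small
part of $\CC_d$.
\hfill$\square$

\medskip

At the other extreme, $\HH_d$ reaches as far out in coefficient space as
$\CC_d$ does.

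\begin{cor}\label{cor:diam}
For the Euclidean diameters we have
\begin{equation}
\lim_{d\to\infty}(\diam\HH_d)^{1/d}=\lim_{d\to\infty}(\diam\CC_d)^{1/d}
=\max_{K\in\Sh}\,\max_{|z|=1}e^{g_K(z)}\geq\frac{1+\sqrt5}2.
\end{equation}
\end{cor}
{\it Proof.}
We compare the dynamical Green's function with a single iterate, as in
\cite[Proposition 2.3]{CHPP}. A shape $K$ has capacity one and lies in
$2\overline\D$, so $\log^+(|z|/2)\leq g_K(z)\leq\log(|z|+2)$. Since
$g_{K_f}\circ f=d\cdot g_{K_f}$, this gives
$$
\Bigl\|g_{K_f}-\frac1d\log^+|f|\Bigr\|_\infty\leq\frac{\log3}d
\qquad(f\in\CC_d).
$$
By \eqref{lower}, every non-empty open subset of $\Sh$ contains $K_f$ for some
$f\in\HH_d$ once $d$ is large. Hence the supremum of
$\max_{|z|=1}|f(z)|^{1/d}$, over either $\HH_d$ or $\CC_d$, tends to the stated
maximum. The choice $K=[-2,2]$, $z=i$ gives the lower bound. Finally, both sets
contain $z^d$, and the maximum norm on the unit circle agrees with the
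Euclidean norm of the coefficients up to a factor $\sqrt{d+1}$.
\hfill$\square$

\medskip

That Julia sets of high degree can imitate prescribed planar sets was shown by
Lindsey \cite{Lindsey} and by Lindsey and Younsi \cite{LY}, and the use of a
trapping region in Lemma \ref{lem:trap} goes back to these papers. Bishop and
Pilgrim \cite{BP} obtained postcritically finite approximants, and Bayraktar
\cite{Bay} has recently constructed approximants in every degree with optimal
total escape rate of the critical points. These are existence theorems. Theorem
\ref{thm:shape} measures how many polynomials have a given shape. For
polynomials constrained by their zeros rather than their critical orbits, exact
volumes are known; see Chern and Vaaler \cite{CV}. For instance, the monic
polynomials of degree $d$ with all zeros in $\overline\D$ have volume
$\pi^d/d!$, which has the same form $d^{-d}e^{O(d)}$ as $\la(\CC_d)$.

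\begin{rem}
(i) We do not know the value of $\kappa$, nor whether the disk attains the
maximum in \eqref{kappa}. If it is the only maximizer, then Theorem
\ref{thm:shape} shows that $\dG(K_f,\overline\D)$ is small for $\la$-typical
$f\in\CC_d$ as well.

(ii) Theorem \ref{thm:main} gives $\la(\HH_d)\geq e^{-o(d)}\la(\CC_d)$. It does
not decide whether the ratio $\la(\HH_d)/\la(\CC_d)$ tends to $1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Astala} K. Astala, Area distortion of quasiconformal mappings,
\emph{Acta Math.} 173 (1994), 37--60.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane}, Princeton
University Press, 2009.

\bibitem{Bay} T. Bayraktar, The Parreau--Widom constant and critical escape in
polynomial dynamics, arXiv:2612.01919.

\bibitem{BMS} I. Binder, N. Makarov and S. Smirnov, Harmonic measure and
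polynomial Julia sets, \emph{Duke Math. J.} 117 (2003), 343--365.

\bibitem{BP} C. J. Bishop and K. M. Pilgrim, Dynamical dessins are dense,
\emph{Rev. Mat. Iberoam.} 31 (2015), 1033--1040.

\bibitem{BH} B. Branner and J. H. Hubbard, The iteration of cubic polynomials,
Part I, \emph{Acta Math.} 160 (1988), 143--206.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, Some linear and some quadratic
recursion formulas II, \emph{Indag. Math.} 14 (1952), 152--163.

\bibitem{CV} S.-J. Chern and J. D. Vaaler, The distribution of values of
Mahler's measure, \emph{J. Reine Angew. Math.} 540 (2001), 1--47.

\bibitem{CHPP} J. S. Christiansen, C. Henriksen, H. L. Pedersen and
C. L. Petersen, Julia sets of orthogonal polynomials, arXiv:1603.04937.

\bibitem{DP} L. DeMarco and K. M. Pilgrim, Polynomial basins of infinity,
\emph{Geom. Funct. Anal.} 21 (2011), 920--950.

\bibitem{ES} J. H. Ewing and G. Schober, The area of the Mandelbrot set,
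\emph{Numer. Math.} 61 (1992), 59--72.

\bibitem{LZ} S. K. Lando and A. K. Zvonkin, \emph{Graphs on Surfaces and Their
Applications}, Springer, 2004.

\bibitem{Lindsey} K. A. Lindsey, Shapes of polynomial Julia sets, \emph{Ergodic
Theory Dynam. Systems} 35 (2015), 1913--1924.

\bibitem{LY} K. A. Lindsey and M. Younsi, Fekete polynomials and shapes of
Julia sets, \emph{Trans. Amer. Math. Soc.} 371 (2019), 8489--8511.

\bibitem{Looijenga} E. Looijenga, The complement of the bifurcation variety of
a simple singularity, \emph{Invent. Math.} 23 (1974), 105--116.

\bibitem{MilnorBook} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd
ed., Princeton University Press, 2006.

\bibitem{MilnorHyp} J. Milnor, Hyperbolic components in spaces of polynomial
maps (with an appendix by A. Poirier), arXiv:math/9202210.

\bibitem{Pom} Ch. Pommerenke, On the derivative of a polynomial,
\emph{Michigan Math. J.} 6 (1959), 373--375.

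\bibitem{PomBook} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \&
Ruprecht, 1975.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
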